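# Spin drag in elongated traps: the contribution of atoms on satellite orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the spin relaxation of a classical gas with resonant interactions in an elongated harmonic trap, using the full linearized Boltzmann equation and no cutoff. For any fixed ratio of the collision rate to the transverse trap frequency, we prove that the spin drag coefficient equals its one-dimensional diffusive value plus a positive term *linear* in the axial trap frequency. The coefficient of this term is given explicitly. It is due to atoms that circle the cloud without entering it, and no local diffusion equation based on the conductance of a cylinder contains it.

---

Transport coefficients of atomic gases are often measured in clouds with a dense core and a collisionless edge, so their interpretation depends on how the edge is treated. Spin diffusion is a severe case. Sommer *et al.* [1] displaced the two spin components of a resonant Fermi gas along the axis of a prolate trap. From the relaxation time $\tau$ they obtained the spin drag coefficient $\Gamma_{\rm sd}=\omega_z^2\tau$.

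Bruun and Pethick [2] showed that the diffusion equation overestimates the decay rate by more than an order of magnitude. They reproduced the data with a reflecting wall at a radius $r_0$ known to logarithmic accuracy, and found $\Gamma_{\rm sd}$ to be independent of $\omega_z$. Heiselberg [3] considered lower temperatures, and Schäfer [4] replaced the wall by a two-fluid closure. The work closest to ours is that of Goulko, Chevy and Lobo [5]. By expanding the Boltzmann equation formally in powers of $\lambda=\omega_z/\omega_\perp$, they obtained a one-dimensional (1D) diffusion equation whose coefficient is the spin conductance of an infinite cylinder.

Here we prove that this 1D equation is the correct limit, and we find the first correction to it. A regular expansion would put the correction at order $\lambda^2$, but it is of order $\lambda$. It comes from atoms with large angular momentum about the trap axis, the counterparts of satellite particles in a planetary exosphere [6]. Small collision rates are known to produce fractional diffusion in kinetic models [7,8]. In the trap they are generated by the geometry of the orbits, and they give a nonlocal correction to ordinary diffusion.

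***Basic formalism.*** We consider equal populations at a temperature $T$ at which Maxwell–Boltzmann statistics apply. Time is measured in units of $1/\omega_\perp$, velocity in units of $v_T=\sqrt{T/m}$, and the coordinates $\boldsymbol\rho=(x,y)$ and $z$ in units of $v_T/\omega_\perp$ and $v_T/\omega_z$. We write
$$p=v_z,\qquad V=(\rho^2+z^2)/2,\qquad E=V+v^2/2,\qquad n=e^{-z^2/2}.$$
For distributions $f_0(1\pm\Phi)$, the linearized Boltzmann equation is $\partial_t\Phi+(A+C)\Phi=0$ [5], where
$$A=A_\perp+\lambda A_z,\qquad A_\perp=\mathbf v_\perp\!\cdot\partial_{\boldsymbol\rho}-\boldsymbol\rho\cdot\partial_{\mathbf v_\perp},\qquad A_z=p\,\partial_z-z\,\partial_p .$$
For the unitary cross section the collision operator is
$$C=N-K,\quad N=\gamma e^{-V}\nu(v),\quad K=\gamma e^{-V}U,\quad U\phi=\int d^3v'\,\frac{M(v')\phi(\mathbf v')}{|\mathbf v-\mathbf v'|}.\tag{1}$$
Here $M$ is the normalized Maxwellian, $\nu=U1={\rm erf}(v/\sqrt2)/v$, and $\gamma=16\pi\hbar^2n_\uparrow(0)/(m^2v_T\omega_\perp)$. The drag rate of a uniform gas at the central density is $\Gamma_0=2\gamma/(3\sqrt\pi)$.

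Brackets $\langle\cdot\rangle$ and $\langle\cdot,\cdot\rangle$ denote the normalized average and scalar product with weight $e^{-E}$, and $\langle\cdot\rangle_\perp$ is the average at fixed $z$. The operator $A$ is antisymmetric. The operator $C$ is bounded, symmetric and non-negative, and it annihilates functions of position.

A small displacement corresponds to $\Phi(0)\propto z$. We characterize the dipole moment $d(t)$ by
$$S(\sigma)=\lambda^2\!\int_0^\infty\! dt\,e^{-st}\frac{d(t)}{d(0)}=\lambda^2\langle z,H^{-1}z\rangle,\qquad H=s+A+C,\quad s=\lambda^2\sigma .\tag{2}$$
As $\sigma\to0$, this becomes $\Gamma_{\rm sd}=\omega_z^2\tau$, with $\tau$ the integrated relaxation time.

The 1D theory [5] is defined as follows. Let $\chi$ be the solution, odd in $p$, of $(A_\perp+C)\chi=p$ at fixed $z$, and put $D(z)=\langle p\chi\rangle_\perp\equiv G(z)/(\Gamma_0n)$. The polarization $P(z)$ is the odd solution of
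$$\sigma P-n^{-1}(nDP')'=z,\qquad nDP'\to0\ \ \text{as}\ |z|\to\infty .\tag{3}$$

To state our result, consider an axial orbit $z=\sqrt{2E_z}\sin t$, $p=\sqrt{2E_z}\cos t$. Define an angle $\vartheta$ on it by $d\vartheta\propto n\,dt$, with $\vartheta$ advancing by $2\pi$ per period, and expand $F=pP'/n=\sum_jF_je^{ij\vartheta}$. We shall prove that, *for every fixed $\gamma>0$ and uniformly for $0<\sigma\le\sigma_0$, as $\lambda\to0$,*
$$S(\sigma)=\langle zP\rangle+c\,\lambda+o(\lambda),\qquad c=\frac{k_M}{\gamma^2}\int_0^\infty dE_z\,e^{-E_z}\sum_j|j|\,|F_j|^2>0,\tag{4}$$
where
$$k_M=\pi\int_0^\infty\frac{R\,dR}{I_0^2(R/2)}$$
and $I_0$ is a modified Bessel function. An integration by parts identifies $k_M$ with the constant evaluated as $15.87$ in Ref. [5] for a Maxwellian gas. Equation (21) below is a more precise form of (4), with error $O(\lambda^{4/3-\varepsilon})$ for any $\varepsilon>0$.

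For $\sigma=0$, Eq. (3) gives $P'=1/D$. By uniformity, (4) holds for both the upper and the lower limit of $S$ as $\sigma\to0$. In physical units it reads
$$\Gamma_{\rm sd}=\Gamma_0\langle n/G\rangle+c\,\omega_z+o(\omega_z),\qquad c=\frac{4k_M}{9\pi}\int_0^\infty dE_z\,e^{-E_z}\sum_j|j|\,|(p/G)_j|^2 .\tag{5}$$

***A simple example.*** Suppose that $G$ is constant. The lowest mode of (3) then has the decay rate found in Ref. [2], with $G$ in place of $r_0^2/l_\perp^2$, where $l_\perp^2=2T/m\omega_\perp^2$. Equation (5) becomes
$$\Gamma_{\rm sd}\simeq\frac{\Gamma_0}{\sqrt2\,G}+\frac{4k_M}{9\pi}\frac{\mathcal I}{G^2}\,\omega_z,\qquad \frac43\le\mathcal I\le\frac4{\sqrt3},\tag{6}$$
with $\mathcal I=\int dE_z\,e^{-E_z}\sum|j||p_j|^2$.

To obtain the bounds, note that $n=e^{-E_z(1-\cos2t)/2}$. Parseval's identity gives
$$\sum|p_j|^2=E_z(1+I_1/I_0),\qquad \sum j^2|p_j|^2=E_zI_0(I_0+I_1),$$
where the Bessel functions have argument $E_z/2$. Since $p_0=0$, the sum $\sum|j||p_j|^2$ is at least $E_z(1+I_1/I_0)$. By the Cauchy–Schwarz inequality it is at most $E_z(I_0+I_1)$, which integrates to $4/\sqrt3$. For the lower bound we use $I_1(x)/I_0(x)\ge x/(1+\sqrt{1+x^2})$ [9]. Jensen's inequality in the variable $E_z^2$, with weight $E_z^2e^{-E_z}/2$, then gives $\mathcal I\ge1+1/3$.

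***Lifetimes of orbits.*** We now turn to the proof of (4). Let $h=(\rho^2+v_\perp^2)/2$ and $R=[h^2-(xv_y-yv_x)^2]^{1/2}$. Along an orbit $\rho^2=h-R\cos(2t+{\rm const})$. The constants of the motion have the distribution [5]
$$\frac{e^{-h}R\,dR\,dh}{\sqrt{h^2-R^2}}\;e^{-E_z}dE_z,\qquad 0\le R\le h .\tag{7}$$
The transverse potential energy at closest approach to the axis is $b=(h-R)/2$. It satisfies
$$b\le\rho^2/2,\qquad b\le v_\perp^2/2,\qquad b\le h/2 .\tag{8}$$

We write $X\lesssim Y$ if, for every $\varepsilon>0$, $|X|\le C_\varepsilon e^{\varepsilon E}Y$ throughout phase space, uniformly in $\sigma\le\sigma_0$ and in sufficiently small $\lambda$. Thus polynomials are $\lesssim1$, and $e^{-V}\lesssim N\lesssim e^{-V}$. Three estimates will be used repeatedly.

(a) By (8), $\langle e^{\beta b+\beta'E_z+\varepsilon E}\rangle$ is finite for $\beta<2$, $\beta'<1$ and small $\varepsilon$.

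(b) If $\phi\lesssim e^{b+\beta'p^2/2}$ with $\beta'<1$, then $\int d^3v'\,M|\phi|\,|\mathbf v-\mathbf v'|^{-j}\lesssim1$ for $j=0,1,2$. In particular $U\phi$ and $\partial_pU\phi$ are $\lesssim1$. This follows from $b\le(1-2\varepsilon)v_\perp^2/2+\varepsilon\rho^2$, which leaves a decaying Gaussian in the integrand.

(c) Let $L=A+N$. Its inverse integrates a source backwards along the orbit, weighted by the survival probability $\exp(-\int N\,dt)$. It preserves positivity and commutes with multiplication by constants of the motion. We have
$$L^{-1}N=1,\qquad L^{-1}n\lesssim e^{b},\qquad L^{-1}1\lesssim e^{b+E_z}.\tag{9}$$

For the second relation in (9), divide the orbit into intervals of duration $\pi$. On each, $n$ varies by at most a factor $e^{\pi\lambda E_z}$, and the survival probability by at most $e^{\pi\gamma}$. The mean of $e^{-\rho^2/2}$ over the interval is $e^{-h/2}I_0(R/2)\ge{\rm const}\,(1+R)^{-1/2}e^{-b}$. Hence $\int n\,dt\lesssim e^b\int N\,dt$ on each interval, and summation gives $L^{-1}n\lesssim e^bL^{-1}N$. The third relation follows from $1\le ne^{E_z}$.

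The same argument applies to $L_\perp=A_\perp+N$, for which $z$ and $p$ are frozen, and gives $L_\perp^{-1}1\lesssim e^b/n$.

***The infinite cylinder.*** On functions odd in $p$, the operator $U$ has a positive kernel in the half space $p>0$, by the method of images. Gauss's law gives
$$U[p\,e^{\varepsilon v^2/2}]=\frac{p}{(1-\varepsilon)v^3}\sqrt{\frac2\pi}\int_0^v u^2e^{-(1-\varepsilon)u^2/2}du .$$
Chebyshev's integral inequality gives $\int_0^vu^2e^{-u^2/2}du\le(v^2/3)\int_0^ve^{-u^2/2}du$. Therefore, for odd $\phi$ and $\varepsilon\le1/3$,
$$|\phi|\le|p|e^{\varepsilon E}\quad\Longrightarrow\quad|K\phi|\le\tfrac12N|p|e^{\varepsilon E}\quad\Longrightarrow\quad|L_\perp^{-1}K\phi|\le\tfrac12|p|e^{\varepsilon E}.\tag{10}$$

Let $w\lesssim1$ be odd in $p$. Then $\chi_0=L_\perp^{-1}w\lesssim e^b/n$. By (b) and oddness, $K\chi_0\lesssim N|p|/n$. By (10), the series $\sum_{j\ge0}(L_\perp^{-1}K)^j\chi_0$ converges geometrically. Its sum is the unique odd solution of $(A_\perp+C)\chi=w$ with $\chi\lesssim e^b/n$. We take $w=p$.

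Differentiation gives
$$(A_\perp+C)\partial_z\chi=zC\chi,\qquad L_\perp\partial_p\chi=1-(\partial_pN)\chi+\partial_pK\chi .$$
Both right-hand sides are $\lesssim1$, by (b) and $e^{-V}e^b/n\le1$, and the first is odd in $p$. So both derivatives obey the same bound as $\chi$. Repeating the argument, with $\partial_pU\chi=U(\partial_p\chi-p\chi)$, extends the bound to all second derivatives in $z$ and $p$. It follows that $G,G',G''\lesssim1$.

We also have $D=\langle\chi,C\chi\rangle_\perp$, $\langle p,C\chi\rangle_\perp=1$ and $\langle p,Cp\rangle_\perp=\Gamma_0n/2$. The Cauchy–Schwarz inequality then gives $G\ge2$.

For $z>0$, the maximum principle places $P$ between zero and the bounded solution for $\sigma=0$. Put $\zeta=z-\sigma P$. Then $GP'=\Gamma_0\int_z^\infty n\zeta\,dz$, so that $P',P'',P'''\lesssim n$. Finally we define
$$q=P'\chi,\qquad g=\zeta+A_zq .$$
These functions and their first derivatives in $z$ and $p$ are $\lesssim e^b$. The function $q$ is odd in $p$ and $g$ is even. Equation (3) is precisely the statement that $\langle g\rangle_\perp=0$.

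***Elongated traps.*** We seek an approximate solution of $H\Phi=\lambda^2z$. The diffusive choice $P-\lambda q$ grows like $\lambda e^b$ on distant orbits. We use instead $P+\psi$, with
$$\psi=-\lambda L^{-1}(a_0+a_1),\qquad a_0=pP',\qquad a_1=Kq-\lambda\zeta .\tag{11}$$
Since $L_\perp q=a_0+Kq$, the difference $\delta=\psi+\lambda q$ satisfies
$$L\delta=\lambda^2g,\qquad \lambda^2z-H(P+\psi)=K\delta-s\psi .\tag{12}$$

To bound $\psi$, let $Y=\frac12\int_0^\pi\zeta(z\cos t+p\sin t)\,dt$. Because $\zeta$ is odd, $A_zY=-\zeta$. Together with $AP=\lambda a_0$, this gives
$$L^{-1}(\lambda\zeta)=-Y+L^{-1}(NY),\qquad \lambda L^{-1}a_0=P-L^{-1}(NP).\tag{13}$$
By (b), $Kq\lesssim N$. Hence $L^{-1}a_1\lesssim1$, and (9) and (13) give
$$\psi\lesssim\min(1,\lambda e^b).\tag{14}$$

For derivatives we use $\partial_+=\partial_z+i\partial_p$, which obeys $(L+i\lambda)\partial_+\phi=\partial_+(L\phi)-(\partial_+N)\phi$. We have $|(L+i\lambda)^{-1}w|\le L^{-1}|w|$ and $\partial_+N\lesssim N$. By (11) and (13),
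$$\psi=-P-\lambda Y+L^{-1}(NP+\lambda NY-\lambda Kq),$$
so $\partial_+\psi\lesssim1$. Thus $\delta$ and $\partial_+\delta$ are $\lesssim e^b$. From (9) and (12), they are also $\lesssim\lambda^2e^{2b+E_z}$.

Fix any $\eta\in(0,1/6)$ and put $\alpha=\lambda^{2-2\eta}$. A weighted geometric mean of the two bounds gives
$$\delta,\ \partial_+\delta\lesssim\alpha\,e^{(2-\eta)b+(1-\eta)E_z}\le\alpha\,e^{b+(1-\eta)p^2/2}\,e^{(1-\eta)V}.\tag{15}$$
Estimate (b) now shows that the residual $r=K\delta$ is small everywhere:
$$r,\ \partial_zr\lesssim\alpha e^{-\eta V}.\tag{16}$$
Similarly, (14) gives $\psi\lesssim(\lambda e^b)^{1-\eta}$, so that $s\langle\psi^2\rangle=O(\alpha^2)$ by (a).

The residual has a nonzero local density, which collisions cannot relax. We remove this density by adding an axial and a radial current.

For the axial current, put $u(z)=-\langle p\delta\rangle_\perp$ and $\xi_z=4e^{-h}p\,u$. Since $\langle4e^{-h}\rangle_\perp=1$ and $\langle g\rangle_\perp=0$, Eq. (12) gives
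$$\langle r\rangle_\perp=\langle N\delta\rangle_\perp=\lambda(u'-zu)=\langle A\xi_z\rangle_\perp .$$
By (15), $nu\lesssim\alpha e^{-\eta z^2/2}$. Integrating $\lambda(nu)'=n\langle r\rangle_\perp$ inwards from $\pm\infty$ and using (16), we find that $\lambda u$, $\lambda u'$ and $\lambda u''$ obey the same bound.

Consequently $\varrho(\rho,z)=\int d^3v\,M(r-A\xi_z)$ and $\partial_z\varrho$ are $\lesssim\alpha e^{-\eta V}$, and $\langle\varrho\rangle_\perp=0$. For the radial current, put $\xi_\perp=B\,\boldsymbol\rho\cdot\mathbf v_\perp$, with
$$B=\frac{e^{\rho^2/2}}{\rho^2}\int_0^\rho\rho' e^{-\rho'^2/2}\varrho\,d\rho'=-\frac{e^{\rho^2/2}}{\rho^2}\int_\rho^\infty\rho' e^{-\rho'^2/2}\varrho\,d\rho' .$$
Then $\int d^3v\,MA\xi_\perp=\varrho$. Using the first form for $\rho\le1$ and the second for $\rho>1$, we see that $B$, $\rho\,\partial_\rho B$ and $\partial_zB$ are $\lesssim\alpha e^{-\eta V}$.

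With $\xi=\xi_z+\xi_\perp$, the residual of $P+\psi+\xi$ is $r_*-s(\psi+\xi)$, where $r_*=r-(A+C)\xi$. We have shown that
$$\int d^3v\,Mr_*=0,\qquad r_*\lesssim\alpha e^{-\eta V},\qquad s\langle(\psi+\xi)^2\rangle=O(\alpha^2).\tag{17}$$

***Variational estimate.*** Let $\Theta$ reverse the velocity. The operators $\Theta H$ and $\Theta L$ are symmetric. For $L$ we use this on invariant sets of bounded energy and pass to the limit, which is allowed because the averages involved converge absolutely by (a).

Following Cercignani [10], define $J[\Phi]=2\lambda^2\langle z,\Phi\rangle-\langle\Theta\Phi,H\Phi\rangle$. If $\Phi$ has residual $w=\lambda^2z-H\Phi$, then
$$\lambda^2S=J[\Phi]+\langle\Theta w,H^{-1}w\rangle .\tag{18}$$

For any $y$, the first property in (17) allows us to write
$$\int Mr_*y=\tfrac12\iint MM'(r_*-r_*')(y-y'),$$
where primes denote evaluation at $\mathbf v'$. The Cauchy–Schwarz inequality then gives
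$$\langle r_*,y\rangle^2\le\frac{\rm const}{\gamma}\,\langle y,Cy\rangle\int d^2\rho\,dz\iint MM'|\mathbf v-\mathbf v'|(r_*-r_*')^2=O(\alpha^2)\,\langle y,Cy\rangle .$$
For $\Phi=P+\psi+\xi$, both $|\langle w,y\rangle|$ and $|\langle\Theta w,y\rangle|$ are therefore at most $O(\alpha)\langle y,(s+C)y\rangle^{1/2}$. Take $y=H^{-1}w$, for which $\langle y,(s+C)y\rangle=\langle w,y\rangle$. It follows that the last term in (18) is $O(\alpha^2)$, uniformly as $s\to0$.

The currents change $J$ by $-2\langle\xi,r-s\psi\rangle+\langle\xi,(s+C)\xi\rangle$. This is $O(\alpha^2)$ by the bounds on $nu$, $\lambda u$ and $B$. By (15) and (16), $\langle\Theta\delta,K\delta\rangle$ is also $O(\alpha^2)$. Using (12) and $\langle\zeta,q\rangle=0$, we obtain
$$J[P+\psi]=\lambda^2\langle zP\rangle+\big\langle\Theta[\lambda^2\zeta+K(P-\lambda q)],\delta\big\rangle+O(\alpha^2).$$
The expression in square brackets is $L(P+\psi)$. We move $L$ onto $\delta$ and use $\langle P,g\rangle=0$. The result is
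$$S=\langle zP\rangle+\langle\Theta\psi,g\rangle+O(\lambda^{2-4\eta}).\tag{19}$$

***Failure of the diffusion approximation.*** We split the second term in (19) at $b=b_1$, where $e^{b_1}=\lambda^{-2/3}$. Both regions are invariant under the motion.

In the region $b<b_1$, the average of $(\Theta q)g$ vanishes by parity in $p$, so $\psi$ may be replaced by $\delta$. By (15) and (a), this region contributes $O(\alpha e^{b_1})=O(\lambda^{4/3-2\eta})$.

In the region $b>b_1$, which we denote by a subscript $>$, any integrand $\lesssim1$ contributes $O(\lambda^{4/3-\varepsilon})$, because $h\ge2b$. Put $\phi=-\psi/\lambda$. From $\lambda g=Lq-a_0-a_1$ we find
$$\langle\Theta\psi,g\rangle_>=\langle\Theta(a_0+a_1),\phi-q\rangle_> .$$
The terms containing $a_1$ are negligible. Indeed, $Kq\lesssim e^{-b}$ while $\phi,q\lesssim e^b$; the product $\lambda\zeta\phi$ is $\lesssim1$; and $\langle\zeta,q\rangle_>=0$. Moreover, $\phi-L^{-1}a_0$ and $q-L_\perp^{-1}a_0$ are $\lesssim1$. Hence
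$$\langle\Theta\psi,g\rangle_>=\langle a_0,(L_\perp^{-1}-L^{-1})a_0\rangle_>+O(\lambda^{4/3-\varepsilon}).\tag{20}$$

We next average over the transverse motion. Let $\bar N(z,p,h,R)$ be the mean of $N$ over a transverse period, and put $\bar\phi=(\lambda A_z+\bar N)^{-1}a_0$. As in (9) and (13), $\bar\phi\lesssim\min(e^b,1/\lambda)$.

Let $\Sigma$ be the solution of $A_\perp\Sigma=N-\bar N$ with zero mean over the period. Then $\Sigma$ and $A_z\Sigma$ are $\lesssim ne^{-b}$, and
$$L[(1-\Sigma)\bar\phi]=a_0-\Sigma\,[a_0+(N-\bar N)\bar\phi]-\lambda(A_z\Sigma)\bar\phi .$$
The last two terms are $\lesssim ne^{-b}$, so (9) gives $L^{-1}a_0-\bar\phi\lesssim1$. Setting $\lambda=0$ in this argument gives $L_\perp^{-1}a_0-a_0/\bar N\lesssim1$.

The averaged problem can be solved exactly. On an axial orbit with phase $t$, let $\Lambda$ be the mean of $\bar N$, and set $d\vartheta=\bar N\,dt/\Lambda$. Then
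$$\lambda A_z+\bar N=(\bar N/\Lambda)(\lambda\partial_\vartheta+\Lambda),\qquad a_0=(\bar N/\Lambda)\,\partial_\vartheta P .$$
Expanding $P=\sum P_je^{ij\vartheta}$, we obtain from (19) and (20)
$$S=\langle zP\rangle+\Big\langle\sum_j\frac{\lambda^2j^4|P_j|^2}{\Lambda(\Lambda^2+\lambda^2j^2)}\Big\rangle_>+O(\lambda^{4/3-\varepsilon}).\tag{21}$$
Expanding the denominator in $\lambda$ would give $\lambda^2$ times an average of $\Lambda^{-3}$. That average diverges, since the distribution of small collision rates is proportional to $\Lambda\,d\Lambda$, as we now show.

The summed integrand in (21) is at most the orbit mean of $a_0^2/\bar N$, which is $\lesssim e^b$. Orbits with $R\ge h/2$ have $h\ge4b$, so they contribute only $O(\lambda^{2-\varepsilon})$. For the others we write
$$\bar N=\lambda\kappa\,n\,\theta,\qquad\kappa=\frac{\gamma\,e^{-h/2}I_0(R/2)}{\lambda\sqrt h}.$$
Here $\theta$ is the mean of $\sqrt h\,\nu(v)$ over the transverse orbit, with weight $e^{-\rho^2/2}$. On these orbits $h/2\le v^2\le2h+2E_z$. Hence ${\rm const}\,(1+E_z)^{-1/2}\le\theta\le\sqrt2$, and $|\partial_p\theta|\le\theta$ because $|\partial_p\nu|\le\nu$. Also $\theta\to1$ as $h\to\infty$ at fixed $R$ and $E_z$.

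In terms of $\kappa$, the transverse factor in (7) is
$$\frac{2\lambda^2}{\gamma^2}\,W\,\kappa\,d\kappa\,\frac{R\,dR}{I_0^2(R/2)},\qquad W=\frac{h^2}{(h+1)\sqrt{h^2-R^2}}\le\frac2{\sqrt3}.$$
No power of $h$ survives at large $h$, a consequence of the unitary behavior $\nu\simeq1/v$.

Let $\mu$ be the mean of $n\theta$ over the axial orbit, and let $\tilde F=a_0/(n\theta)=\mu^{-1}\partial_\vartheta P$. The second term in (21) becomes
$$\frac{2\lambda}{\gamma^2}\int\frac{R\,dR}{I_0^2(R/2)}\int dE_z\,e^{-E_z}\int d\kappa\;W\sum_j\frac{\mu\,j^2|\tilde F_j|^2}{\kappa^2\mu^2+j^2},\tag{22}$$
where the integration is restricted to $b>b_1$ and $R<h/2$.

It remains to justify the limit $\lambda\to0$ under the integrals. We have ${\rm const}/(1+E_z)\le\mu\le\sqrt2$. The bounds on $P'$, $P''$ and $\theta$, together with $1/n\le e^{E_z}$, give
$$\sum|\tilde F_j|^2\le C_\varepsilon e^{\varepsilon E_z},\qquad\sum j^2|\tilde F_j|^2\le C_\varepsilon e^{(1+\varepsilon)E_z},$$
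with constants independent of $h$ and $R$. Now use
$$\frac{j^2}{\kappa^2\mu^2+j^2}\le\min\Big[1,\Big(\frac{|j|}{\kappa\mu}\Big)^{3/2}\Big]$$
and Hölder's inequality. The sum in (22) is then at most $C_\varepsilon e^{(3/4+\varepsilon)E_z}\min(1,\kappa^{-3/2})$, which is integrable against the remaining factors.

At fixed $\kappa$, $R$ and $E_z$, the limit $\lambda\to0$ has $h\sim2\ln(1/\lambda)$. The restrictions on the integration therefore disappear, $W\to1$, and $\tilde F\to F$. The angle $\vartheta$ tends to the one used in (4). The $\kappa$ integral of each term is $(\pi/2)|j||F_j|^2$, and dominated convergence gives (4).

Since $P$ depends continuously on $\sigma\in[0,\sigma_0]$, the argument applies along any convergent sequence of values of $\sigma$, which proves uniformity. Finally, $c>0$ because $F$ is odd in $p$ and not identically zero. This completes the proof.

***Comparison with experiment.*** When the transverse motion is nearly collisionless, Ref. [5] finds that $G$ is constant. Its molecular dynamics value for the unitary gas is $2\pi G\simeq18.9$. With this input, Eq. (6) gives
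$$\Gamma_{\rm sd}\simeq0.235\,\Gamma_0+c\,\omega_z,\qquad0.33\le c\le0.58 .$$
In this regime the excess drag is independent of density and temperature. The relevant atoms are those that collide about once per axial period, and both their number and their lifetime are fixed by $\omega_z/\Gamma_0$ and $\omega_z$.

For $\lambda=0.1$, the new term is 7–12% of the first at $\Gamma_0=2\omega_\perp$, and 3–5% at $\Gamma_0=5\omega_\perp$. The high-temperature coefficient in Ref. [1] has a quoted uncertainty of about 6%, so an effect of this size is compatible with the absence of a resolved dependence on $\omega_z$ there. A direct test would be to vary $\omega_z$ at fixed $\omega_\perp$, temperature and central density.

These percentages are only indicative. The passage from (21) to (4) requires $\ln(\Gamma_0/\omega_z)$ to be large, and we have not calculated the constant in the error term of (21). Our result also concerns the Laplace transform of $d(t)$ and the integrated relaxation time, and it makes no claim about an isolated eigenvalue. For constant $G$, the integrated time in the 1D theory is 5% shorter than the decay time of the lowest mode.

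In summary, we have derived the spin relaxation of an elongated resonant gas from the Boltzmann equation, with controlled errors and no adjustable radius. The 1D diffusion equation is the exact limit at every transverse collision rate. The limit is approached linearly in the aspect ratio, so the independence of the spin drag from the axial frequency fails at first order. Natural extensions are to degenerate gases, to anharmonic confinement, and to traps without axial symmetry, where we expect the loss of satellite orbits to weaken the effect.

---

[1] A. Sommer, M. Ku, G. Roati, and M. W. Zwierlein, Nature **472**, 201 (2011).

[2] G. M. Bruun and C. J. Pethick, Phys. Rev. Lett. **107**, 255302 (2011); arXiv:1109.5709.

[3] H. Heiselberg, Phys. Rev. Lett. **108**, 245303 (2012).

[4] T. Schäfer, "A generalized theory of diffusion based on kinetic theory," arXiv:1608.05083.

[5] O. Goulko, F. Chevy, and C. Lobo, Phys. Rev. Lett. **111**, 190402 (2013), and Supplemental Material; arXiv:1307.6395.

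[6] J. W. Chamberlain, Planet. Space Sci. **11**, 901 (1963).

[7] A. Mellet, S. Mischler, and C. Mouhot, Arch. Ration. Mech. Anal. **199**, 493 (2011).

[8] N. Ben Abdallah, A. Mellet, and M. Puel, Math. Models Methods Appl. Sci. **21**, 2249 (2011).

[9] D. E. Amos, Math. Comp. **28**, 239 (1974).

[10] C. Cercignani, J. Stat. Phys. **1**, 297 (1969).
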